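\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\K{\mathbb{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\gcr{gcr}
\DeclareMathOperator\mtr{mtr}
\DeclareMathOperator\diag{diag}

\begin{document}

\title{Typical Completion Ranks without Generic Completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernstein, Blekherman and Sinn proved that a pattern of known matrix entries
with generic completion rank $r$ has no typical real completion rank above
$2r-1$. We give a two-paragraph proof, which uses a parameter count, continuity
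and linear algebra. We also give short proofs of their other three main
theorems, on clique sums, on bipartite chordal patterns, and on symmetric
matrices with unknown antidiagonal. In the symmetric case, one explicit family
of matrices exhibits all the typical ranks.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{completion rank} of a partially filled matrix is the least rank that
can be reached by filling in its missing entries. Fix the positions of the known
entries, and record them as the edges of a bipartite graph $G$ whose vertices
are the rows and the columns. Over $\C$, all partial matrices outside some
hypersurface have the same completion rank \cite[Lemma~8]{KTT}. This is the
\emph{generic completion rank} $\gcr(G)$. Over $\R$, a rank is \emph{typical} if
it is the completion rank on a nonempty open set of partial matrices, and there
may be several such ranks.

The study of typical completion ranks began with Bernstein, Blekherman and Sinn
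\cite{BBS}. It was continued by Dressler and Krone \cite{DK} and, for symmetric
matrices, by Bernstein, Blekherman and Lee \cite{BBL}. The upper bounds in
\cite{BBS} are proved by completing part of the matrix and then extending that
completion. The extension step \cite[Lemma~4.1]{BBS} requires all $d\times d$
minors of a rank $d$ completion to be nonzero. So one must know that generic data
admit generic completions. This is the content of \cite[Lemma~4.7]{BBS}, which
rests on the irreducibility of the determinantal variety and on the local
dimension of its real points. The same extension step is used in
\cite[Section~3]{DK}.

We avoid this issue by letting the data move. To rule out typical ranks above $d$,
it is enough to \emph{approximate} each partial matrix by one of completion rank
at most $d$. The factorizations that achieve a given accuracy form an open set.
Inside it we can arrange whatever linear independence the next step needs, and
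nothing has to be carried from one step to the next.

\subsection{Main Results in Detail}

The introduction of \cite{BBS} announces four theorems. We regard the first, an
inequality valid for every pattern, as the main one, and we prove all four. No
result of \cite{BBS} is used.

\begin{thm*}[Theorem~\ref{thm:main}; {\cite[Theorem~4.6]{BBS}}]
If $\gcr(G)=r\ge1$, then every typical rank of $G$ is at most $2r-1$.
\end{thm*}

As in \cite{BBS}, we count parameters to find a vertex of small degree and delete
it. The simplification is in putting the vertex back: the observation above
replaces Lemmas~4.1 and~4.7 and Corollaries~4.2 and~4.5 of \cite{BBS}. Placing
vectors one vertex at a time is itself a standard device, see \cite{LSS}, and
see \cite{GS,Angelini} for related bounds in terms of degeneracy.

Write $\mtr_\R(G)$ for the largest typical rank, and put $\mtr_\C(G)=\gcr(G)$.

\begin{thm*}[Theorem~\ref{thm:sum}; {\cite[Theorem~4.8]{BBS}}]
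Let $G=G_1\cup G_2$ with $G_1\cap G_2=K_{m,n}$, and let $\K=\R$ or $\C$. If
$d=\max\{\mtr_\K(G_1),\mtr_\K(G_2)\}$ is at least $\max\{m,n\}$, then
$\mtr_\K(G)=d$.
\end{thm*}

The complex case also follows from the gluing lemma of Kalai, Nevo and Novik
\cite{KNN}. In place of the row-by-row construction of \cite{BBS}, we use one
change of basis on each summand. This is the analogue of aligning two Gram
representations along a clique, familiar from positive semidefinite completion
(see e.g.\ \cite{LV}).

\begin{thm*}[Theorem~\ref{thm:chordal}; {\cite[Theorem~5.3]{BBS}}]
Let $G$ be bipartite chordal, and let $r$ be maximal with $K_{r,r}\subseteq G$.
Every partial matrix whose fully specified minors are nonzero has completion
rank $r$. Hence $\gcr(G)=r$, and no other rank is typical.
\end{thm*}

We delete an end of a bisimplicial edge, as \cite{BBS} does, but we need only one
induction and no assumption on the minors of the completions. The argument works
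over any field. An earlier form of the statement was conjectured by Woerdeman
\cite[Conjecture~3.1]{W}, who proved it for banded patterns.

\begin{thm*}[Theorem~\ref{thm:sym}; {\cite[Theorem~6.13]{BBS}}]
Let $k=\lfloor(\sqrt{1+8n}-1)/2\rfloor$. For symmetric $2n\times2n$ matrices with
unknown antidiagonal, the generic completion rank is $2n-k$, and the typical
ranks are $2n-k,\dots,2n$.
\end{thm*}

The proof in \cite{BBS} treats triangular numbers $n$ first and reaches other $n$
by a suspension lemma. It obtains the rank $2n$ from graph joins, and the ranks in
between from a general result that typical ranks form an interval. We replace
these steps by writing down one matrix for each typical rank. Its kernel is
taken from \cite[Proposition~6.11]{BBS}, and the lower bound by inertia is the one
used for two disjoint cliques in \cite[Section~2.2]{BBL}. What is new is that a
single matrix carries both.

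\section{Preliminaries}

Let $\K=\R$ or $\C$, and let $G$ be a bipartite graph with vertex set $V$ and edge
set $E$. Partial matrices are points of $\K^E$, and topological terms refer to the
Euclidean topology. Write $\ip ab=a^Tb$, with no conjugation. A
\emph{$d$-labeling} of $G$ assigns a vector $x_v\in\K^d$ to each $v\in V$. It
determines the partial matrix
\[
   \mu_G(x)=\bigl(\ip{x_u}{x_v}\bigr)_{uv\in E}.
\]
A matrix has rank at most $d$ exactly when it factors through $\K^d$. So the image
$S_d(G)$ of $\mu_G$ is the set of partial matrices of completion rank at most $d$.
We use two observations.

\smallskip
\noindent\textbf{Density.}
\emph{We have $\mtr_\K(G)\le d$ if and only if $S_d(G)$ is dense in $\K^E$.}
Over $\C$ this restates the definition of $\gcr$. Over $\R$, a dense set meets
every nonempty open set, which gives the ``if'' direction. The converse over $\R$
is needed only for clique sums. It holds because the set of partial matrices of a
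given completion rank is semialgebraic, and a semialgebraic set with empty
interior is nowhere dense \cite[Chapter~2]{BCR}.

\smallskip
\noindent\textbf{Perturbation.}
\emph{If $S_d(G)$ is dense and $O\subseteq\K^E$ is open and nonempty, then any
given nonzero polynomial in the coordinates of $x$ is nonzero at some
$d$-labeling $x$ with $\mu_G(x)\in O$.} Indeed, $\mu_G^{-1}(O)$ is open and
nonempty. In particular, we may require the vectors at any $d$ or fewer given
vertices to be linearly independent.

\section{Upper bounds on typical ranks}

\subsection{The general bound}

\begin{thm}\label{thm:main}
Let $r\ge1$, and let $G$ be a bipartite graph with $\gcr(G)\le r$. Then over $\R$
the set $S_{2r-1}(G)$ is dense. Hence every typical rank of $G$ is at most $2r-1$.
\end{thm}

\begin{proof}
We use induction on $|V|$, and may assume that $E\neq\emptyset$. Multiplying all
row vectors by $t\ne0$ and dividing all column vectors by $t$ does not change
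$\mu_G$, so one fixed coordinate of an $r$-labeling can be taken to be $0$ or $1$.
Thus the dense set $S_r(G)\subseteq\C^E$ is covered by two polynomial images of
$\C^{r|V|-1}$, which forces $|E|<r|V|$. So some vertex $v$ has degree at most
$2r-1$. Also $\gcr(G-v)\le r$, since completions restrict to submatrices.

Let $M\in\R^E$ and $\varepsilon>0$. By induction, some real $(2r-1)$-labeling $x$
of $G-v$ satisfies $|\ip{x_u}{x_w}-M_{uw}|<\varepsilon$ on every edge $uw$ of
$G-v$. These inequalities are strict, so we may perturb $x$ to make the vectors
at the neighbors of $v$ linearly independent. The linear equations
$\ip{x_u}{x_v}=M_{uv}$, one for each neighbor $u$, then have a solution
$x_v\in\R^{2r-1}$. Now $\mu_G(x)$ is within $\varepsilon$ of $M$ in every entry.
\end{proof}

\begin{rem}
The second paragraph works with any $d$ in place of $2r-1$, provided that $G$ can
be dismantled by deleting vertices of degree at most $d$. This is the core bound
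\cite[Corollary~4.5]{BBS}: if the $(d+1)$-core of $G$ is empty, then
$\mtr_\R(G)\le d$.
\end{rem}

\subsection{Clique sums}

\begin{thm}\label{thm:sum}
Let $G=G_1\cup G_2$ be a bipartite graph with $G_1\cap G_2=K_{m,n}$. If
$d=\max\{\mtr_\K(G_1),\mtr_\K(G_2)\}$ is at least $\max\{m,n\}$, then
$\mtr_\K(G)=d$.
\end{thm}

\begin{proof}
Density passes to subgraphs, so $\mtr_\K(G)\ge d$. It remains to show that
$S_d(G)$ is dense. After transposing, the common clique has rows $u_1,\dots,u_m$
and columns $v_1,\dots,v_n$ with $m\le n\le d$. The \emph{block} of a $d$-labeling
$x$ of $G_1$ or $G_2$ is the matrix $B=(\ip{x_{u_i}}{x_{v_j}})$. Let
$e_1,\dots,e_d$ be the standard basis, and call $x$ \emph{normal} if
\[
   x_{v_j}=e_j\quad(1\le j\le n),\qquad
   x_{u_i}=(B_{i1},\dots,B_{in},0,\dots,0)^T\quad(1\le i\le m).
\]

We claim that the normal labelings of $G_s$ have dense image, for $s=1,2$. By
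perturbation, any nonempty open set contains some $\mu_{G_s}(x)$ for which the
$x_{v_j}$ are independent and $B$ has rank $m$. The map
$z\mapsto(\ip{x_{u_i}}{z})_{i\le m}$ then sends the span of the $x_{v_j}$ onto
$\K^m$. So the $x_{v_j}$ can be extended to a basis of $\K^d$ by vectors in the
kernel of this map. Write all column vectors in this basis and all row vectors in
the dual basis. This preserves $\mu_{G_s}(x)$ and makes $x$ normal, proving the
claim.

Now let $O=\prod_{e\in E}O_e$ be a nonempty open box, and let $O_s$ be the product
over the edges of $G_s$. Choose a normal $x$ with $\mu_{G_1}(x)\in O_1$. By the
claim, there are normal labelings $y$ with $\mu_{G_2}(y)\in O_2$ whose block is
arbitrarily close to that of $x$. For such $y$, each $y_{u_i}$ is close to
$x_{u_i}$. So for a suitable $y$ we can replace every $x_{u_i}$ by $y_{u_i}$ and
still have $\mu_{G_1}(x)\in O_1$. Then $x$ and $y$ agree on the clique, and
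together they form a labeling of $G$ with image in $O$.
\end{proof}

\section{Bipartite chordal graphs}

A bipartite graph is \emph{bipartite chordal} if it has no induced cycle of length
greater than $4$. Write $N(v)$ for the set of neighbors of $v$. Like \cite{BBS}, we
use one fact from graph theory, due to Golumbic and Goss \cite{GG}: a bipartite
chordal graph with at least one edge has a \emph{bisimplicial} edge, that is, an
edge $vw$ such that every vertex of $N(v)$ is adjacent to every vertex of $N(w)$.

\begin{thm}\label{thm:chordal}
Let $G$ be bipartite chordal, and let $r$ be maximal with $K_{r,r}\subseteq G$.
\begin{enumerate}
\item[(a)] Over any field, a partial matrix $M$ whose fully specified minors are
nonzero has completion rank $r$.
\item[(b)] We have $\gcr(G)=r$, and $r$ is the only typical rank of $G$.
\end{enumerate}
\end{thm}

\begin{proof}
The hypothesis of (a) holds outside a hypersurface, so (a) implies (b). In (a),
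the rank is at least $r$ because of a specified $r\times r$ minor. For the upper
bound, fix $r$ and assume only that $G$ contains no $K_{r+1,r+1}$. We show by
induction on $|V|$ that $M=\mu_G(x)$ for an $r$-labeling $x$. This is clear if
$E=\emptyset$.

Otherwise, take a bisimplicial edge $vw$ with $k:=\deg v\le\deg w$. Then $G$
contains $K_{k,k}$, so $k\le r$. By induction, some $r$-labeling $x$ of $G-v$
agrees with $M$. It is enough to make the $k$ vectors $x_u$, $u\in N(v)$,
independent, since we can then solve for $x_v$. If $\deg w>k$, they are already
independent, because their pairings with the vectors at $k$ vertices of
$N(w)\setminus\{v\}$ form a specified $k\times k$ submatrix, which is invertible.

Suppose that $\deg w=k$, and put $A=N(v)\setminus\{w\}$ and
$B=N(w)\setminus\{v\}$. The square matrix $(\ip{x_a}{x_b})_{a\in A,\,b\in B}$ is
specified, hence invertible (or empty). So the $x_a$ are independent, and no
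nonzero vector of their span $L$ is orthogonal to all the $x_b$. Since $|B|<r$,
some $z\ne0$ is orthogonal to all the $x_b$, and thus $z\notin L$. The neighbors
of $w$ in $G-v$ are exactly $B$, so replacing $x_w$ by $x_w+z$ preserves the
agreement with $M$. One of these two vectors lies outside $L$, and we use that
one.
\end{proof}

\begin{exm}
One could not instead keep all $r\times r$ minors of the completion nonzero during
the induction, as \cite[Lemma~4.1]{BBS} would require. The real partial matrix
\[
\begin{pmatrix}1&1&2&?\\1&2&3&3\\1&3&?&4\end{pmatrix}
\]
satisfies the hypotheses of (a) with $r=2$, but its unique completion of rank $2$
has two equal columns.
\end{exm}

\section{Symmetric matrices with many typical ranks}

In this section partial matrices and their completions are symmetric. Generic and
typical ranks are defined as before. We use the classical fact that the symmetric
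matrices of corank at least $c$ form a variety of codimension $\binom{c+1}2$.

\begin{thm}\label{thm:sym}
Let $n\ge1$, and let $k=\lfloor(\sqrt{1+8n}-1)/2\rfloor$, the largest integer with
$\binom{k+1}2\le n$. For symmetric $2n\times2n$ matrices with unknown antidiagonal,
the generic completion rank is $2n-k$, and the typical ranks are exactly the $k+1$
integers $2n-k,\dots,2n$.
\end{thm}

\begin{proof}
There are $n$ unknowns and $\binom{k+2}2>n$. So the partial matrices that have a
completion of corank at least $k+1$ lie in a hypersurface, and no rank below
$2n-k$ is generic or typical. We show that $2n-j$ is typical for each
$0\le j\le k$. The case $j=k$ then also determines the generic rank, because a
nonempty open set of real points lies in no complex hypersurface.

Reverse the order of the last $n$ rows and columns. Changing the unknown entries
now amounts to adding a matrix
\[
   H(t)=\begin{pmatrix}0&\diag(t)\\ \diag(t)&0\end{pmatrix},\qquad t\in\R^n.
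\]
Since $\binom{j+1}2\le n$, we can choose $w_1,\dots,w_n\in\R^j$ so that they
include all $e_a$ and all $e_a+e_b$ with $a<b$. Then the matrices $w_iw_i^T$ span
the symmetric $j\times j$ matrices. Let $W$ be the $n\times j$ matrix with rows
$w_i^T$, which has rank $j$. Let $P$ be the orthogonal projection of $\R^n$ whose
kernel is the column space of $W$, and set
\[
   Z=\begin{pmatrix}I&-I\\-I&I-2P\end{pmatrix},\qquad
   U=\begin{pmatrix}W\\W\end{pmatrix}.
\]
A vector $(p,q)$ is in $\ker Z$ exactly when $p=q$ and $Pq=0$, so the columns of
$U$ are a basis of $\ker Z$. We claim that for every real symmetric $X$ near $Z$,
the least rank of $X+H(t)$ is $2n-j$. This proves that $2n-j$ is typical.

\emph{Lower bound.} The first diagonal block of $Z$ is positive definite, and the
second is negative definite on the image of $P$, which has dimension $n-j$. Both
properties persist for $X$ near $Z$, and $H(t)$ does not affect these blocks. So
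$X+H(t)$ has at least $n$ positive and at least $n-j$ negative eigenvalues.

\emph{Upper bound.} Extend $U$ to an invertible matrix $Q=(U'\ \ U)$, and write
\[
   Q^TXQ=\begin{pmatrix}X_0&X_1\\X_1^T&X_2\end{pmatrix},\qquad
   s(X)=X_2-X_1^TX_0^{-1}X_1,
\]
where $X_2=U^TXU$. At $X=Z$, the block $X_0$ is invertible and $X_1$, $X_2$ vanish.
Hence $\rk X=2n-j+\rk s(X)$ near $Z$, we have $s(Z)=0$, and the derivative of
$t\mapsto s(Z+H(t))$ at $0$ is
\[
   t\longmapsto U^TH(t)\,U=2\sum_{i=1}^n t_i\,w_iw_i^T .
\]
This map is onto the symmetric $j\times j$ matrices. By the implicit function
theorem, for every $X$ near $Z$ there is a small $t$ with $s(X+H(t))=0$. For this
$t$, the matrix $X+H(t)$ has rank $2n-j$.
\end{proof}

\begin{rem}
The value of $k$ above agrees with the displayed formula in
\cite[Theorem~6.13]{BBS}. That theorem also describes $k$ as the least integer with
$\binom{k+1}2\ge n$, which gives the same value only when $n$ is a triangular
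number.
\end{rem}

\end{document}
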